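\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\hg}{\mathfrak{h}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\qg}{\mathfrak{q}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\overline{\partial}}
\newcommand{\kil}{\operatorname{B}}
\newcommand{\Ima}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
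\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Pluriclosed forms on C-spaces]{Pluriclosed forms on compact homogeneous complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Lauret's description of the $\partial\db$-closed invariant $(1,1)$-forms on a C-space. All root systems and all isotropy groups are treated at once: after a multiple of the Killing form is subtracted, the equation produces along each root string an arithmetic progression that vanishes at both ends. We also supply an orthogonality condition which is missing from the original statement, and recover the applications to Aeppli cohomology and pluriclosed metrics.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro-sec}

Let $G$ be a compact connected Lie group and $K\subset G$ a closed connected subgroup. The space $M=G/K$ is a {\it C-space} if $K$ lies in the centralizer $H$ of a torus and $[\hg,\hg]=[\kg,\kg]$. In even dimensions, these are exactly the spaces $G/K$ that carry an invariant complex structure (see \cite{Wng,NiWll}).

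The main cohomological result of Lauret's study of C-spaces, \cite[Theorem 1.3]{Lrt}, solves the equation $\partial\db\sigma=0$ for $(1,1)$-forms invariant under $G$ on the left and $H$ on the right. This paper contains:
\begin{enumerate}[{\small $\bullet$}]
\item a proof of that theorem which uses one component of the equation and only textbook facts on roots (\S\ref{forms-sec} and \S\ref{ker-sec}),

\item a correction to its statement, with an example showing that the correction is needed,

\item short deductions of its applications: the Aeppli number $h^{1,1}_A$, the classification of pluriclosed C-spaces and the stability of pluriclosed flow on compact Lie groups (\S\ref{A-sec} and \S\ref{SKT-sec}).
\end{enumerate}

\subsection{Structure}
We keep the notation of \cite{Lrt}, as well as its standing assumption that $K\subset G_f:=[G,G]$. Let $\ggo_f=\ggo_1\oplus\dots\oplus\ggo_s$ be the decomposition in simple ideals, numbered so that $\kg$ has nonzero projection on $\ggo_i$ exactly for $i\leq u$. The Killing form $\kil_{\ggo_i}$ is extended to $\ggo$ by zero on the other simple ideals and on the center $\zg(\ggo)$, and $Q$ is a bi-invariant inner product on $\ggo$ equal to $-\kil_{\ggo_i}$ on each $\ggo_i$. There are $Q$-orthogonal decompositions
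$$
\ggo=\hg\oplus\qg, \qquad \hg=\kg\oplus\ag, \qquad \zg(\hg)=\zg(\kg)\oplus\ag, \qquad T_oM\equiv\pg:=\ag\oplus\qg.
$$
Fix a maximal abelian subalgebra $\tg=\tg_f\oplus\zg(\ggo)$ of $\hg$, where $\tg_f=\tg_1\oplus\dots\oplus\tg_s$ and $\tg_i\subset\ggo_i$. Since $\ag$ is the orthogonal complement of $\tg\cap\kg$ in $\tg$, we have $\ag=\underline{\ag}_f\oplus\zg(\ggo)\oplus\overline{\ag}$, where
\begin{equation}\label{deca}
\tg_1\oplus\dots\oplus\tg_u=(\tg\cap\kg)\oplus\underline{\ag}_f, \qquad \tg_{u+1}\oplus\dots\oplus\tg_s=\overline{\ag}.
\end{equation}
We set $\ag_f:=\underline{\ag}_f\oplus\overline{\ag}$ and $\hg_f:=\hg\cap\ggo_f$.

The root system $\Delta=\Delta_1\sqcup\dots\sqcup\Delta_s$ also splits as $\Delta_\hg\sqcup\Delta_\qg$, according to whether the root vector $E_\alpha$ lies in $\kg^c$ or in $\qg^c$ (see \S\ref{roots} for the notation on roots). We write $\Delta_{\qg_i}:=\Delta_\qg\cap\Delta_i$. Note that $\Delta_\hg\subset\Delta_1\sqcup\dots\sqcup\Delta_u$.

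\subsection{Complex structures and cohomology}
For a suitable $H$, any $G$-invariant complex structure $J$ on $M$ is given by a linear complex structure $J_\ag$ on $\ag$ and an ordering $\Delta^+$, as follows (see \cite[Theorem 1.3]{NiWll}):
$$
J|_\ag=J_\ag, \qquad JE_{\pm\alpha}=\pm\im E_{\pm\alpha}, \quad\forall\alpha\in\Delta_\qg^+:=\Delta_\qg\cap\Delta^+.
$$
Here the ordering is such that any root in $\Delta_\qg^++\Delta_\qg^+$ or in $\Delta_\hg+\Delta_\qg^+$ belongs to $\Delta_\qg^+$. We fix such a $J$. The group $H$ then acts holomorphically on $M$ from the right, and the $G\times H$-invariant forms make up the double complex
$$
\Lambda_T=\Lambda(\ag^c)^*\otimes(\Lambda(\qg^c)^*)^H,
$$
called the Tanr\'e model in \cite{Lrt}. As $\im\partial\db$ is a real operator, it is enough to consider real forms. A real form $\sigma=\sigma_\ag+\sigma_\qg\in\Lambda_T^{1,1}$ is determined by a $J_\ag$-compatible symmetric bilinear form $h$ on $\ag$ and real numbers $x_\alpha$, namely
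$$
h:=\sigma_\ag(\cdot,J_\ag\cdot), \qquad \sigma_\qg(E_\alpha,E_{-\alpha})=-\im x_\alpha, \quad\alpha\in\Delta_\qg^+.
$$
No positivity is assumed.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Lrt}}]\label{main}
The form $\sigma$ satisfies $\partial\db\sigma=0$ if and only if there are $z_1,\dots,z_s\in\RR$, with $z_1=\dots=z_u=0$, such that
\begin{enumerate}[{\rm (i)}]
\item $h(\underline{\ag}_f,\underline{\ag}_f)=0$ and $h(\underline{\ag}_f,\overline{\ag})=0$,

\item $h=-(z_{u+1}\kil_{\ggo_{u+1}}+\dots+z_s\kil_{\ggo_s})$ on $\overline{\ag}\times\overline{\ag}$,

\item $x_{\alpha+\beta}=x_\alpha+x_\beta-z_i$ whenever $\alpha,\beta,\alpha+\beta\in\Delta_{\qg_i}^+$, $1\leq i\leq s$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{corr-rem}
The condition $h(\underline{\ag}_f,\overline{\ag})=0$ is absent from the statement in \cite{Lrt}, although its necessity is obtained along the proof in \cite[\S4.3]{Lrt}. Without it the `if' part is false (see Example \ref{cex}). Thus Theorem \ref{main} contains the `only if' part as stated there, together with the correct converse. The two statements coincide when $\underline{\ag}_f=0$ or $\overline{\ag}=0$.
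\end{remark}

For metrics, the case of a flag manifold was studied in \cite{AlkDvd} and that of a compact semisimple Lie group was solved in \cite{LrtMnt} (see \cite{Kwn} for an extension to non-compact groups). We know of two earlier methods. The first one, used in \cite{FinGrnVzz,FinGrn,Brb} for $G$ semisimple, constrains $h$ by means of Borel's presentation of the cohomology ring of a flag manifold. The second one, that of \cite{LrtMnt,Lrt}, is the closest to ours. It computes all the components of $\partial\db\sigma$ and then treats single, double and triple edges of the Dynkin diagram separately. In \cite{Lrt}, the diagram is moreover cut into pieces depending on $K$, a second analysis in three cases handles the edges that were cut, and the converse is checked against a formula involving four independent root vectors.

Our proof replaces these steps with two observations. Firstly, if $h$ and $x$ are extended by zero on $\kg$, then the equation no longer involves $K$ or $J_\ag$. Secondly, the equation is linear and the Killing form solves it, so for a given simple root $\alpha$ we may assume that $h(H_\alpha,H_\alpha)=0$. Along each $\alpha$-string, the equation then says that a sequence which begins and ends with $0$ is an arithmetic progression. This determines $h$ and $x$ simultaneously, with no need to know the length of the string or the values of the structure constants. The converse also follows by linearity.

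Let $S$ be the space of $J_\ag$-compatible symmetric bilinear forms on $\ag$ which satisfy (i) and, for some $z_{u+1},\dots,z_s$, (ii). With this definition of $S$, the formula
$$
h^{1,1}_A=\dim\zg(\kg)+\dim S
$$
of \cite{Lrt} for the Aeppli number holds (see \S\ref{A-sec}).

\subsection{Pluriclosed metrics}
A Hermitian metric is {\it pluriclosed} (or SKT) if its K\"ahler form is $\partial\db$-closed. The correction does not affect the following two results, which we derive from Theorem \ref{main} in \S\ref{SKT-sec}. For $G$ semisimple, they go back to \cite{FinGrnVzz} and \cite{Brb}, respectively.

\begin{theorem}[{\cite[Theorem 1.6]{Lrt}}]\label{clasif}
An even-dimensional C-space $G/K$ carries a $G$-invariant pluriclosed Hermitian structure if and only if $\underline{\ag}_f=0$, that is, $G/K$ splits into a flag manifold times a compact Lie group. Any such structure restricts to a K\"ahler structure on the first factor and to a pluriclosed one on the second.
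\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Lrt}}]\label{stab}
On a compact connected Lie group with a left-invariant complex structure, the pluriclosed flow starting at any pluriclosed metric, invariant or not, is defined for all $t\geq 0$ and converges to a Bismut-flat metric.
\end{theorem}

\section{Invariant forms}\label{forms-sec}

In this section we move the problem from $M$ to $\ggo$. Tensors are extended $\CC$-linearly, and the differential of a left-invariant $p$-form on $G$ is
\begin{equation}\label{d}
d\eta(X_1,\dots,X_{p+1})=\sum_{i<j}(-1)^{i+j}\eta([X_i,X_j],X_1,\dots,\widehat{X_i},\dots,\widehat{X_j},\dots,X_{p+1}).
\end{equation}

\begin{definition}\label{eta-def}
Let $h$ be any symmetric bilinear form on $\tg$ and $x:\Delta^+\rightarrow\RR$ any function. We denote by $\eta=\eta(h,x)$ the $3$-form on $\ggo^c$ defined by
\begin{align}
\eta(A,E_\alpha,E_{-\alpha})&=h(A,H_\alpha), && A\in\tg^c,\;\alpha\in\Delta^+, \label{eta1}\\
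\eta(E_{\pm\alpha},E_{\pm\beta},E_{\mp(\alpha+\beta)})&=\pm N_{\alpha,\beta}(x_{\alpha+\beta}-x_\alpha-x_\beta), && \alpha,\beta,\alpha+\beta\in\Delta^+, \label{eta2}
\end{align}
all components other than the permutations of these being zero.
\end{definition}

Note that $\eta(h,x)$ is linear in the pair $(h,x)$. Note also that an $\operatorname{ad}\tg$-invariant $3$-form can be nonzero only on triples of total weight zero. Hence, if it vanishes on $\tg\times\tg\times\tg$, it is determined by its values on the triples in \eqref{eta1} and \eqref{eta2}.

\begin{example}\label{cartan}
Given $z=(z_1,\dots,z_s)\in\RR^s$, let
$$
R_z:=-(z_1\kil_{\ggo_1}+\dots+z_s\kil_{\ggo_s}),
$$
and regard $z$ as the function on $\Delta^+$ with value $z_i$ on $\Delta_i^+$. Then $\eta(R_z,z)$ is the Cartan $3$-form $R_z(\cdot,[\cdot,\cdot])$, because $[E_\alpha,E_{-\alpha}]=H_\alpha$ and $R_z(E_\alpha,E_{-\alpha})=-z_i$ for $\alpha\in\Delta_i$. This form is bi-invariant, and so it is closed.
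\end{example}

Now let $\sigma\in\Lambda_T^{1,1}$ be real. We extend its data to $\tg$ and $\Delta^+$ by setting
\begin{equation}\label{ext}
h(\tg\cap\kg,\tg):=0, \qquad x_\alpha:=0, \quad\forall\alpha\in\Delta_\hg^+.
\end{equation}

\begin{lemma}\label{red}
With this convention, the following holds.
\begin{enumerate}[{\rm (i)}]
\item $x_{\alpha+\beta}=x_\alpha+x_\beta$ whenever $\alpha\in\Delta_\hg^+$ and $\beta,\alpha+\beta\in\Delta^+$.

\item $\partial\db\sigma=0$ if and only if $\eta(h,x)$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $J$, $\sigma$ and the symmetric form $g:=\sigma(\cdot,J\cdot)$ from $\pg$ to $\ggo$ by zero on $\kg$. They are all $\operatorname{ad}\hg$-invariant, $g=h$ on $\tg\times\tg$ and $g(E_\alpha,E_{-\alpha})=-x_\alpha$ for every $\alpha\in\Delta^+$. For $\alpha,\beta,\alpha+\beta\in\Delta^+$ we write $\gamma:=-\alpha-\beta$. If $\alpha\in\Delta_\hg$, then by invariance and (R1) in \S\ref{roots},
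$$
0=g([E_\alpha,E_\beta],E_\gamma)+g(E_\beta,[E_\alpha,E_\gamma])=N_{\alpha,\beta}(x_\beta-x_{\alpha+\beta}),
$$
which gives (i).

The form $d^c\sigma:=-d\sigma(J\cdot,J\cdot,J\cdot)$ satisfies $dd^c\sigma=2\im\partial\db\sigma$, and pullback by $G\rightarrow M$ is injective and commutes with $d$. So for (ii) it suffices to see that the pullback $\eta$ of $d^c\sigma$ equals $\eta(h,x)$. By \eqref{d},
$$
\eta(X,Y,Z)=g([JX,JY],Z)+g([JY,JZ],X)+g([JZ,JX],Y).
$$
This form is $\operatorname{ad}\tg$-invariant and it vanishes on $\tg\times\tg\times\tg$, since $J\tg\subset\tg$. If $\alpha$ in \eqref{eta1}, or one of $\alpha,\beta$ in \eqref{eta2}, lies in $\Delta_\hg$, then both sides of that formula vanish, by \eqref{ext} and (i). Otherwise all the roots involved lie in $\Delta_\qg$, and
\begin{align*}
\eta(A,E_\alpha,E_{-\alpha})&=-\im\alpha(JA)x_\alpha+h(H_\alpha,A)+\im\alpha(JA)x_\alpha,\\
\eta(E_{\pm\alpha},E_{\pm\beta},E_{\pm\gamma})&=\pm(N_{\alpha,\beta}x_{\alpha+\beta}-N_{\beta,\gamma}x_\alpha-N_{\gamma,\alpha}x_\beta).
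\end{align*}
In view of (R1), these are \eqref{eta1} and \eqref{eta2}.
\end{proof}

\section{Pluriclosed forms}\label{ker-sec}

The next result concerns only the Lie algebra $\ggo$. It is the core of the paper.

\begin{proposition}\label{key}
For any pair $(h,x)$ as in Definition \ref{eta-def}, the form $\eta(h,x)$ is closed if and only if there exists $z\in\RR^s$ such that
\begin{enumerate}[{\rm (a)}]
\item $h=R_z$ on $\tg_f\times\tg_f$,

\item $x_{\alpha+\beta}=x_\alpha+x_\beta-z_i$ whenever $\alpha,\beta,\alpha+\beta\in\Delta_i^+$, $1\leq i\leq s$.
\end{enumerate}
\end{proposition}

\begin{remark}
Identity \eqref{deta} below is a special case of a known formula (see \cite{AlkDvd,GstPds,LrtMnt,Lrt}). Our contribution is the way it is solved.
\end{remark}

\begin{proof}
Write $\eta=\eta(h,x)$ and fix a simple root $\alpha$. Set
$$
f(\gamma):=N_{\alpha,\gamma}^2(x_{\alpha+\gamma}-x_\alpha-x_\gamma) \quad\mbox{if }\gamma,\alpha+\gamma\in\Delta^+, \qquad f(\gamma):=0\quad\mbox{otherwise}.
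$$
Let $\beta\in\Delta^+$, $\beta\ne\alpha$. By (R2), $\beta-\alpha$ is either a positive root or not a root. The six terms in \eqref{d} for $d\eta(E_\alpha,E_{-\alpha},E_\beta,E_{-\beta})$ are equal in pairs, because $h$ is symmetric, and negating all the roots changes the sign of both the structure constants and \eqref{eta2}. Therefore, using that $N_{-\alpha,\beta}=N_{\alpha,\beta-\alpha}$,
\begin{equation}\label{deta}
\begin{aligned}
\tfrac12 d\eta(E_\alpha,E_{-\alpha},E_\beta,E_{-\beta})
&=-\eta(H_\alpha,E_\beta,E_{-\beta})+\eta([E_\alpha,E_\beta],E_{-\alpha},E_{-\beta})\\
&\qquad-\eta([E_{-\alpha},E_\beta],E_\alpha,E_{-\beta})\\
&=-h(H_\alpha,H_\beta)-f(\beta)+f(\beta-\alpha).
\end{aligned}
\end{equation}

Assume that $d\eta=0$ and define $c_\alpha\in\RR$ by $h(H_\alpha,H_\alpha)=-c_\alpha\la\alpha,\alpha\ra$. We claim that, for all $\beta\in\Delta^+$,
\begin{equation}\label{claim}
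h(H_\alpha,H_\beta)=-c_\alpha\la\alpha,\beta\ra, \qquad\mbox{and}\qquad x_{\alpha+\beta}=x_\alpha+x_\beta-c_\alpha \quad\mbox{if }\alpha+\beta\in\Delta.
\end{equation}
To prove the claim we may subtract from $(h,x)$ the pair of Example \ref{cartan} with $z=(c_\alpha,\dots,c_\alpha)$, and so assume that $c_\alpha=0$. Let $\beta\ne\alpha$ and let $\beta+n\alpha$, $p\leq n\leq q$, be the $\alpha$-string through $\beta$. By (R2), we can apply \eqref{deta} to each of its members. Since $h(H_\alpha,H_\alpha)=0$, this says that
$$
f(\beta+(p-1)\alpha),\quad f(\beta+p\alpha),\quad\dots,\quad f(\beta+q\alpha)
$$
is an arithmetic progression with difference $-h(H_\alpha,H_\beta)$. Its first and last terms are zero, as $\beta+(p-1)\alpha$ and $\beta+(q+1)\alpha$ are not roots. Hence $h(H_\alpha,H_\beta)=0$ and $f(\beta)=0$, which is \eqref{claim}.

As $h$ is symmetric, \eqref{claim} gives $c_\alpha=c_\beta$ for any two non-orthogonal simple roots. By (R3), $c_\alpha$ takes a single value $z_i$ on the simple roots of $\ggo_i$. Now the first half of \eqref{claim} gives (a), and the second half gives (b) by (R4) applied to $x-z$.

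Conversely, assume (a) and (b). After subtracting $(R_z,z)$, we may suppose that $z=0$, so the components \eqref{eta2} vanish and $h(\tg_f,\tg_f)=0$. Take a $Q$-orthonormal basis $\{Z_j\}$ of $\zg(\ggo)$ and the $1$-forms $\zeta_j:=Q(Z_j,\cdot)$ and $\theta_j:=h(Z_j,\cdot)$, the latter extended by zero on the root spaces. Then $h(A,H_\alpha)=\sum_j\zeta_j(A)\theta_j(H_\alpha)$, which means that $\eta=-\sum_j\zeta_j\wedge d\theta_j$. This form is closed because $d\zeta_j=0$.
\end{proof}

The isotropy enters only now.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red}, (ii) and Proposition \ref{key}, $\partial\db\sigma=0$ if and only if the extended pair \eqref{ext} satisfies (a) and (b) for some $z\in\RR^s$.

Suppose that it does, and let $i\leq u$. Some $X\in\tg\cap\kg$ has a nonzero component $X_i\in\tg_i$: take $X=\im H_\alpha$ if there is a root $\alpha\in\Delta_\hg\cap\Delta_i$, and otherwise note that $\kg$ and $\tg\cap\kg$ have the same projection on $\ggo_i$. Then
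$$
0=h(X,X_i)=-z_i\kil_{\ggo_i}(X_i,X_i),
$$
so $z_i=0$. Conditions (i)--(iii) are now particular cases of (a) and (b).

Conversely, (i) and (ii) imply (a) by \eqref{deca} and \eqref{ext}. Condition (iii) is (b) for $\alpha,\beta\in\Delta_\qg$. If instead one of $\alpha,\beta\in\Delta_i^+$ lies in $\Delta_\hg$, then $i\leq u$, so $z_i=0$ and (b) holds by Lemma \ref{red}, (i).
\end{proof}

\begin{example}\label{cex}
Consider the product of Hopf manifolds
$$
M=(S^5\times S^1)\times(S^3\times S^1)=\mathrm{SU}(3)/\mathrm{SU}(2)\times\mathrm{SU}(2)\times T^2.
$$
Here $\ggo_1=\mathfrak{su}(3)$, $\ggo_2=\mathfrak{su}(2)$, $u=1$, and we can write
$$
\underline{\ag}_f=\RR A_1, \qquad \overline{\ag}=\RR A_2, \qquad \zg(\ggo)=\RR Z_1\oplus\RR Z_2, \qquad J_\ag A_j=Z_j.
$$
Let $\sigma_\qg=0$ and let $h$ be the $J_\ag$-compatible symmetric form whose only nonzero entries in this basis are $h(A_1,A_2)=h(Z_1,Z_2)=1$. With $z_1=z_2=0$, all the conditions in Theorem \ref{main} hold except for $h(\underline{\ag}_f,\overline{\ag})=0$. If $\alpha$ is the simple root of $\ggo_2$ and $\beta\in\Delta_{\qg_1}^+$, then $H_\beta$ has a nonzero component along $A_1$, so \eqref{deta} equals $-h(H_\alpha,H_\beta)\ne0$. Thus $\partial\db\sigma\ne0$.
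\end{example}

\section{Aeppli cohomology}\label{A-sec}

Each $h\in S$ determines the numbers $z_i$ of Theorem \ref{main}. We let $\sigma(h)\in\Lambda_T^{1,1}$ be the form with data $h$ and $x=z$. On the other hand, each $Z\in\zg(\hg_f)$ defines a closed form $\sigma_Z:=Q([\cdot,\cdot],Z)\in\Lambda_T^{1,1}$, whose data are $h=0$ and $x_\alpha=-\im\alpha(Z)$.

\begin{corollary}\label{dec}
The real $\partial\db$-closed forms in $\Lambda_T^{1,1}$ are exactly the sums $\sigma(h)+\sigma_Z$ with $h\in S$ and $Z\in\zg(\hg_f)$, and both $h$ and $Z$ are unique.
\end{corollary}

\begin{proof}
These sums are $\partial\db$-closed by Theorem \ref{main}. Conversely, if $\partial\db\sigma=0$, then $h\in S$, and by Proposition \ref{key}, (b) and (R4) there is a unique $Z\in\tg_f$ such that $x_\alpha-z_i=-\im\alpha(Z)$ for all $i$ and $\alpha\in\Delta_i^+$. The left side vanishes on $\Delta_\hg^+$, so $Z\in\zg(\hg_f)$.
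\end{proof}

To pass from $\Lambda_T$ to arbitrary forms we use, as in \cite{Brb,Lrt}, the following known fact. It plays no role in the proofs of Theorems \ref{main} and \ref{clasif}.

\begin{theorem}[{\cite[Proposition 8]{Tnr}, \cite[Theorem C]{Stl}}]\label{tanre}
The inclusion of $\Lambda_T$ in the double complex of all complex-valued forms on $M$ induces isomorphisms in Dolbeault and in Aeppli cohomology.
\end{theorem}

\begin{corollary}\label{h11A}
$h^{1,1}_A=\dim\zg(\kg)+\dim S$.
\end{corollary}

\begin{remark}
If $\underline{\ag}_f$ and $\overline{\ag}$ are both nonzero, then $S$ can be smaller than the space so denoted in \cite[\S\S4.3, 4.4]{Lrt}, as Example \ref{cex} shows.
\end{remark}

\begin{proof}
The $1$-forms in $\Lambda_T$ are the $Q(\cdot,A)$ with $A\in\ag^c$, and their differentials $-Q([\cdot,\cdot],A)$ have type $(1,1)$. Thus $\Ima\partial+\Ima\db=\{\sigma_A:A\in\ag_f^c\}$ in $\Lambda_T^{1,1}$. Since $\zg(\hg_f)=\zg(\kg)\oplus\ag_f$, the formula follows from Corollary \ref{dec} and Theorem \ref{tanre}.
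\end{proof}

\section{Pluriclosed metrics (SKT)}\label{SKT-sec}

The deductions in this section follow the same plan as in \cite{Brb,Lrt}. Since $G\times H$ is compact and acts holomorphically, the average of any pluriclosed metric is a pluriclosed metric in $\Lambda_T^{1,1}$, whose form $h$ is positive definite (cf.\ \cite{FinGrn}).

\begin{proof}[Proof of Theorem \ref{clasif}]
If there is a pluriclosed metric, then Theorem \ref{main}, (i) applied to its average gives $\underline{\ag}_f=0$. Let $G'\subset G$ be the connected normal subgroup with Lie algebra $\ggo':=\ggo_1\oplus\dots\oplus\ggo_u$. By \eqref{deca}, $\kg=\hg\cap\ggo'$, so $G'/K$ is a flag manifold and $K$ contains the center of $G'$. Hence $M=G'/K\times G/G'$, and this is a product of complex manifolds since $\ag$ is tangent to the second factor. Pluriclosed metrics restrict to pluriclosed metrics on both factors. If the metric is $G$-invariant, then its restriction to $G'/K$ is closed by Corollary \ref{dec} applied to the C-space $G'/K$, which has $\ag=0$.

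Conversely, suppose that $\underline{\ag}_f=0$ and choose $J_\ag$ to be $Q$-orthogonal. Then $Q$ defines a pluriclosed metric on $G/G'$ by Example \ref{cartan} and Lemma \ref{red}. Its product with an invariant K\"ahler metric on the flag manifold $G'/K$ is pluriclosed and $G$-invariant.
\end{proof}

\subsection{Pluriclosed flow}
This is the evolution $\frac{\partial}{\partial t}\omega=-(\rho^b)^{1,1}$, where $\rho^b$ is the Bismut Ricci form. The analytic input is the same as in \cite{Brb,Lrt}.

\begin{theorem}[{\cite[Theorem 1.2]{GrcJrdStr}}]\label{GJS}
Let $\omega_{bf}$ be a Bismut-flat metric and $\omega_0$ a pluriclosed metric on a compact complex manifold. If $[\partial\omega_0]=[\partial\omega_{bf}]$ in $H^{2,1}_{\db}$, then the pluriclosed flow starting at $\omega_0$ is defined for all $t\geq0$ and converges to a Bismut-flat metric.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{stab}]
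Here $K$ is trivial, $H$ is a maximal torus and $\ag=\tg$. By Corollary \ref{dec}, the average of the initial metric $\omega_0$ is $\sigma(h)+\sigma_Z$ with $h$ positive definite. By Theorem \ref{tanre}, $\partial\omega_0=\varphi+\db\psi$ for some $\varphi\in\Lambda_T^{2,1}$. Averaging this equation and using that $\partial\sigma_Z=0$, we obtain
$$
[\partial\omega_0]=[\varphi]=[\partial\sigma(h)]\in H^{2,1}_{\db}.
$$
All the $z_i$ are positive, so $\sigma(h)$ is the K\"ahler form of a metric $g$, and $g=R_z$ on $\ggo_f$. In view of Theorem \ref{GJS}, it only remains to see that $g$ is Bismut flat.

Let $\cg$ be the $h$-orthogonal complement of $\tg_f$ in $\tg$, and consider the local diffeomorphism $G_f\times\cg\rightarrow G$, $(a,C)\mapsto a\exp C$. It turns the left translations of the direct product group $G_f\times\cg$ into the holomorphic isometries $b\mapsto ab\exp C$. The pullback of $(J,g)$ is therefore left-invariant, and its metric $R_z\oplus h|_{\cg\times\cg}$ is bi-invariant. Such a structure is Bismut flat (see \cite{AlxIvn}): the flat connection for which left-invariant fields are parallel is Hermitian and has totally skew-symmetric torsion, so it is the Bismut connection.
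\end{proof}

\section{Appendix: Roots}\label{roots}

We list the standard facts used above (see \cite[Chapter III, \S\S4, 5]{Hlg} and \cite[Chapter II and Theorem 6.6]{Knp}). Let $\kil$ be the Killing form of $\ggo_f^c$. Roots are extended by zero on $\zg(\ggo)$. The vector $H_\alpha\in\im\tg_f$ is defined by $\alpha=\kil(\cdot,H_\alpha)$ on $\tg_f^c$, so it is linear in $\alpha$, and $\la\alpha,\beta\ra:=\kil(H_\alpha,H_\beta)$. The $H_\alpha$ with $\alpha$ simple form a basis of $\tg_f^c$. Root vectors can be chosen so that
$$
\kil(E_\alpha,E_{-\alpha})=1, \qquad [E_\alpha,E_{-\alpha}]=H_\alpha, \qquad [E_\alpha,E_\beta]=N_{\alpha,\beta}E_{\alpha+\beta} \quad (\alpha+\beta\ne0),
$$
and the first of the following properties holds.
\begin{enumerate}
\item[(R1)] $N_{\alpha,\beta}=-N_{\beta,\alpha}=-N_{-\alpha,-\beta}$ is real, and it is nonzero exactly when $\alpha+\beta\in\Delta$. If three roots satisfy $\alpha+\beta+\gamma=0$, then $N_{\alpha,\beta}=N_{\beta,\gamma}=N_{\gamma,\alpha}$. In particular, $N_{-\alpha,\beta}=N_{\alpha,\beta-\alpha}$ if $\beta-\alpha\in\Delta$.

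\item[(R2)] If $\alpha$ is simple and $\beta\in\Delta^+\setminus\{\alpha\}$, then the integers $n$ with $\beta+n\alpha\in\Delta$ form an interval $p\leq n\leq q$, and all these roots lie in $\Delta^+\setminus\{\alpha\}$.

\item[(R3)] The simple roots of a simple ideal $\ggo_i$ cannot be split into two nonempty, mutually orthogonal sets.

\item[(R4)] Every non-simple positive root is the sum of a simple root and a positive root. Consequently, if $y:\Delta^+\rightarrow\RR$ satisfies $y_{\alpha+\beta}=y_\alpha+y_\beta$ whenever $\alpha$ is simple and $\beta,\alpha+\beta\in\Delta^+$, then by induction on the height, $y$ is the restriction of a linear function.
\end{enumerate}

\begin{thebibliography}{FGV}

\bibitem[AD]{AlkDvd} {\sc D. Alekseevsky, L. David}, A note about invariant SKT structures and generalized K\"ahler structures on flag manifolds, {\it Proc. Edinb. Math. Soc.} {\bf 55} (2012), 543--549.

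\bibitem[AI]{AlxIvn} {\sc B. Alexandrov, S. Ivanov}, Vanishing theorems on Hermitian manifolds, {\it Differential Geom. Appl.} {\bf 14} (2001), 251--265.

\bibitem[B]{Brb} {\sc G. Barbaro}, Bismut Hermitian Einstein metrics and the stability of the pluriclosed flow, arXiv:2307.10207.

\bibitem[FG]{FinGrn} {\sc A. Fino, G. Grantcharov}, CYT and SKT metrics on compact semi-simple Lie groups, {\it SIGMA} {\bf 19} (2023), arXiv:2212.07915.

\bibitem[FGV]{FinGrnVzz} {\sc A. Fino, G. Grantcharov, L. Vezzoni}, Astheno-K\"ahler and balanced structures on fibrations, {\it Int. Math. Res. Not.} (2019), 7093--7117.

\bibitem[GJS]{GrcJrdStr} {\sc M. Garcia-Fernandez, J. Jordan, J. Streets}, Non-K\"ahler Calabi-Yau geometry and pluriclosed flow, {\it J. Math. Pures Appl.} {\bf 177} (2023), 329--367.

\bibitem[GP]{GstPds} {\sc F. Giusti, F. Podest\`a}, Real semisimple Lie groups and balanced metrics, {\it Rev. Mat. Iberoam.} {\bf 39} (2023), arXiv:2106.14557.

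\bibitem[H]{Hlg} {\sc S. Helgason}, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kn]{Knp} {\sc A. Knapp}, {\it Lie groups beyond an introduction}, second edition, Birkh\"auser, 2002.

\bibitem[Kw]{Kwn} {\sc J. Kwong}, Balanced and pluriclosed metrics on real semisimple Lie groups, arXiv:2604.25239.

\bibitem[L]{Lrt} {\sc J. Lauret}, Compact homogeneous complex manifolds, arXiv:2608.30747.

\bibitem[LM]{LrtMnt} {\sc J. Lauret, F. Montedoro}, Pluriclosed metrics on compact semisimple Lie groups, arXiv:2506.21725.

\bibitem[NW]{NiWll} {\sc L. Ni, N. Wallach}, Compact, connected, complex manifolds that admit a compact transitive group of holomorphic automorphisms, 2025.

\bibitem[S]{Stl} {\sc J. Stelzig}, Pluripotential homotopy theory, {\it Adv. Math.} {\bf 460} (2025).

\bibitem[T]{Tnr} {\sc D. Tanr\'e}, Mod\`ele de Dolbeault et fibr\'e holomorphe, {\it J. Pure Appl. Algebra} {\bf 91} (1994), 333--345.

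\bibitem[W]{Wng} {\sc H.-C. Wang}, Closed manifolds with homogeneous complex structure, {\it Amer. J. Math.} {\bf 76} (1954), 1--32.

\end{thebibliography}

\end{document}
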